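\documentclass[oneside]{amsart}
\usepackage{amssymb,bm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Uq}{\mathbf{U}_q}
\newcommand{\UA}{{}_{\mathcal{A}}\mathbf{U}_q^-}
\newcommand{\Bup}{\mathbf{B}^{\mathrm{up}}}
\newcommand{\Fup}{F^{\mathrm{up}}}
\newcommand{\Gup}{G^{\mathrm{up}}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Quantum twist maps, dual canonical bases and two involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Kimura and Oya that quantum twist
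maps match the dual canonical bases of quantum nilpotent subalgebras. It rests
on writing the dual bar-involution in terms of two involutions of the whole
quantized universal enveloping algebra, each of which inverts Lusztig's braid
group symmetries. The same formula gives a short proof of Kimura's
parametrization of these bases, which is needed to state the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a symmetrizable Kac-Moody Lie algebra $\mathfrak{g}$, with Weyl group $W$
and quantized universal enveloping algebra $\Uq$. Each $w\in W$ determines a
quantum nilpotent subalgebra $\Uq^-(w)$ of the negative half $\Uq^-$. By a
theorem of Kimura \cite{Kim}, it is spanned by dual canonical basis elements,
and a reduced word $\bm{i}$ of $w$ labels them as $\Gup(b(\bm{c},\bm{i}))$ with
$\bm{c}\in\mathbb{Z}_{\geq0}^{\ell(w)}$.

The quantum twist map $\Theta_w$ of Lenagan-Yakimov \cite[Section 6]{LY} is the
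composite of the braid group symmetry $T_w$ with an anti-involution $\omega$ of
$\Uq$. Kimura and Oya \cite[Theorem 3.8]{KO} proved that
\[
\Theta_{w^{-1}}\bigl(\Gup(b(\bm{c},\bm{i}))\bigr)
=\Gup(b(\bm{c}^{\rev},\bm{i}^{\rev})),
\]
where $\rev$ reverses a sequence. We reprove this in the same generality
(Theorem \ref{t:main}).

The main point is that $\Theta_{w^{-1}}$ respects the dual bar-involution
$\sigma$. In \cite{KO}, $\sigma$ is defined only on $\Uq^-$, which neither
$T_w$ nor $\omega$ preserves, so this point is reached indirectly. One quotes
the theorem that dual root vectors belong to the dual canonical basis
(\cite[Proposition 4.26]{Kim}, \cite[Proposition 7.4]{GLS}), and then passes to
products of root vectors. We use instead the formula
\[
\sigma(x)=t_{\wt x}\,\psi\omega(x),
\]
where $\psi$ is a second involution. The right-hand side makes sense on all of
$\Uq$, and both $\omega$ and $\psi$ conjugate $T_i$ into $T_i^{-1}$. One line
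then shows that $T_i$ preserves $\sigma$-invariance, and another that $\omega$
does (Proposition \ref{p:key}). No basis or generating set of $\Uq^-(w)$ enters
this step, and the quoted theorem on root vectors becomes a consequence (Remark
\ref{r:root}). The other two steps, reversal of monomials and a uniqueness
argument, are shortened forms of those in \cite{KO}.

The proof is complete at the end of Section \ref{s:twist}. It uses Kimura's
theorem only as the definition of $b(\bm{c},\bm{i})$. To show that no difficulty
is hidden there, we deduce that theorem too from Proposition \ref{p:key}, in
Section \ref{s:param}. Altogether we quote only the Poincar\'e-Birkhoff-Witt
theorem for $\Uq^-(w)$ and foundational facts from \cite{Kas,Lus}.

We record the closest earlier work and the ideas that come from it.
\begin{itemize}
\item Berenstein and Greenstein rescale the generators and the $T_i$, over
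$\mathbb{Q}(q^{1/2})$, so that the $T_i$ commute with a bar anti-involution of
the whole algebra (\cite{BG1}, \cite[Lemma 2.1]{BG2}). The first half of
Proposition \ref{p:key} is a form of this fact, which is also implicit in
\cite[37.2.4]{Lus}. What we add is the use of $\omega$ as a factor of $\sigma$,
and the application to $\Theta_w$.
\item Kashiwara, Kim, Oh and Park \cite{KKOP} prove an analogue of Theorem
\ref{t:main} for bosonic extensions. They construct a braid group action on
these larger algebras, show that it preserves their global bases, and compose it
with two further symmetries. For $\mathfrak{g}$ of finite type and the longest
element of $W$, the theorem goes back to Lusztig \cite[2.11]{L90}.
\item The two propositions proved in Section \ref{s:param} are due to Lusztig
\cite{L96} (see also Saito \cite{Sai}) and to Kimura \cite{Kim}. Both were
reproved in \cite{BG2}, by means of decorated algebras, integral straightening
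relations and a version of Lusztig's lemma; we need none of these. Recognizing
basis elements up to sign by their norms, and fixing the sign by an
$\mathfrak{sl}_2$ computation, are ideas from \cite{Lus,L96,BG2}.
\end{itemize}

\section{Preliminaries}

\subsection{Quantized universal enveloping algebras}

Our conventions are those of \cite{KO}. The $\mathbb{Q}(q)$-algebra $\Uq$ has
generators $e_i,f_i$ $(i\in I)$ and $q^h$, and the usual subalgebras
$\Uq^{\pm},\Uq^0$. We write $\alpha_i$, $h_i$, $s_i$ for the simple roots,
coroots and reflections, and assume that the weight lattice contains fundamental
weights. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$ and
$t_i=q^{\frac{1}{2}(\alpha_i,\alpha_i)h_i}$, and let $t_\beta=\prod_it_i^{m_i}$
for $\beta=\sum_im_i\alpha_i$. Then $t_\beta xt_{-\beta}=q^{(\beta,\wt x)}x$ for
homogeneous $x$. Divided powers are written $e_i^{(n)}$, $f_i^{(n)}$. The
bar-involution is the ring automorphism that fixes $e_i,f_i$ and inverts $q$ and
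$q^h$.

\begin{defn}
Let $\omega$ be the $\mathbb{Q}(q)$-algebra anti-involution of $\Uq$, and $\psi$
the $\mathbb{Q}$-algebra involution of $\Uq$ with $\psi(q)=q^{-1}$, given by
\begin{align*}
\omega(e_i)&=-t_i^{-1}f_i, & \omega(f_i)&=-e_it_i, & \omega(q^h)&=q^h,\\
\psi(e_i)&=f_i, & \psi(f_i)&=e_i, & \psi(q^h)&=q^h.
\end{align*}
\end{defn}

Both maps negate weights. In the notation of \cite{KO}, $\omega=S\circ\vee$ and
$\psi=\overline{\phantom{x}}\circ\vee$, where $S$ is the antipode.

\subsection{Non-degenerate pairings and dual bar-involutions}

There are linear operators $\partial_i$ on $\Uq^-$ with
\begin{equation}\label{e:leibniz}
\partial_i(f_j)=\frac{\delta_{ij}}{1-q_i^2},\qquad
\partial_i(xy)=\partial_i(x)y+q^{(\alpha_i,\wt x)}x\,\partial_i(y).
\end{equation}
Lusztig's non-degenerate symmetric form on $\Uq^-$ is determined by $(1,1)_L=1$
and $(f_ix,y)_L=(x,\partial_iy)_L$; see \cite[Chapter 1]{Lus}. The dual
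bar-involution $\sigma$ of $\Uq^-$ is defined by
$(\sigma(x),y)_L=\overline{(x,\overline{y})_L}$.

The next formula is a rewriting of a known one
(\cite[1.2.10]{Lus}, \cite[Proposition 3.2]{Kim}).

\begin{lem}\label{l:sigma}
For $x\in\Uq^-$ of weight $\beta$, we have
\begin{equation}\label{e:sigma}
\sigma(x)=t_\beta\,\psi\omega(x).
\end{equation}
\end{lem}

\begin{proof}
Call the right-hand side $\tau(x)$. Then $\tau(f_j)=-q_j^2f_j$, and
$\tau(xy)=q^{(\beta,\gamma)}\tau(y)\tau(x)$ if $y$ has weight $\gamma$. So
$\tau$ preserves the weight spaces of $\Uq^-$. The maps $\partial_i\tau$ and
$\tau\partial_i$ agree on $1$ and on each $f_j$. If they agree on $x$ and $y$,
then by \eqref{e:leibniz} both send $xy$ to
\[
q^{(\beta,\gamma)}\bigl(\tau(\partial_iy)\tau(x)
+q^{(\alpha_i,\gamma)}\tau(y)\tau(\partial_ix)\bigr).
\]
Hence $\tau$ commutes with $\partial_i$. For a monomial
$y=f_{j_1}\cdots f_{j_n}=\overline{y}$, it follows that
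$(\tau(x),y)_L=(\tau(\partial_{j_n}\cdots\partial_{j_1}x),1)_L
=\overline{(x,y)_L}$.
\end{proof}

From now on, $\sigma$ denotes the additive map on the whole of $\Uq$ that is
given by \eqref{e:sigma} on homogeneous elements.

\subsection{Lusztig's braid group symmetries}

Let $T_i$ be the automorphism $T''_{i,1}$ of $\Uq$ from \cite[37.1.3]{Lus}. We
have $T_i^{\pm1}(q^h)=q^{s_ih}$ and, for $j\neq i$,
\begin{align*}
T_i(e_i)&=-f_it_i, & T_i^{-1}(e_i)&=-t_i^{-1}f_i,\\
T_i(f_i)&=-t_i^{-1}e_i, & T_i^{-1}(f_i)&=-e_it_i,\\
T_i(e_j)&=\textstyle\sum(-q_i)^{-r}e_i^{(s)}e_je_i^{(r)}, &
T_i^{-1}(e_j)&=\textstyle\sum(-q_i)^{-r}e_i^{(r)}e_je_i^{(s)},\\
T_i(f_j)&=\textstyle\sum(-q_i)^{r}f_i^{(r)}f_jf_i^{(s)}, &
T_i^{-1}(f_j)&=\textstyle\sum(-q_i)^{r}f_i^{(s)}f_jf_i^{(r)}.
\end{align*}
The sums run over $r+s=a:=-\langle\alpha_j,h_i\rangle$. For a reduced word
$(i_1,\dots,i_\ell)$ of $w$, the product $T_w=T_{i_1}\cdots T_{i_\ell}$ depends
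only on $w$ \cite[Chapter 39]{Lus}.

The second identity below is stated in \cite[Lemma 2.8]{KO}; we include the
verification.

\begin{lem}\label{l:invert}
We have $\psi T_i=T_i^{-1}\psi$ and $\omega T_i=T_i^{-1}\omega$.
\end{lem}

\begin{proof}
The first identity can be read off from the table. Both sides of the second send
$q^h$, $e_i$, $f_i$ to $q^{s_ih}$, $t_ie_it_i$, $t_i^{-1}f_it_i^{-1}$
respectively. For $j\neq i$, collecting the factors $t_i,t_j$ on one side and
using $q^{\binom{a}{2}(\alpha_i,\alpha_i)+a(\alpha_i,\alpha_j)}=q_i^{-a}$ gives
\begin{align*}
\omega\bigl(f_i^{(r)}f_jf_i^{(s)}\bigr)
&=-(-q_i)^{-a}\,e_i^{(s)}e_je_i^{(r)}\,t_{s_i\alpha_j},\\
\omega\bigl(e_i^{(s)}e_je_i^{(r)}\bigr)
&=-(-q_i)^{a}\,t_{-s_i\alpha_j}\,f_i^{(r)}f_jf_i^{(s)}.
\end{align*}
Therefore $\omega T_i(f_j)=T_i^{-1}(-e_jt_j)$ and
$\omega T_i(e_j)=T_i^{-1}(-t_j^{-1}f_j)$.
\end{proof}

\subsection{Quantum nilpotent subalgebras and dual canonical bases}

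Let $\Bup$ be the basis of $\Uq^-$ dual to the canonical basis under
$(\ ,\ )_L$. Its elements are homogeneous. They are fixed by $\sigma$, because
the canonical basis is bar-invariant.

\begin{defn}
Put $\Uq^-(w)=\Uq^-\cap T_w(\Uq^+\Uq^0)$ and
$f_i^{[n]}=f_i^{(n)}\prod_{k=1}^n(1-q_i^{2k})$. For a reduced word
$\bm{i}=(i_1,\dots,i_\ell)$ of $w$ and $\bm{c}\in\mathbb{Z}_{\geq0}^\ell$, put
\[
\Fup(\bm{c},\bm{i})=f_{i_1}^{[c_1]}\,T_{i_1}\bigl(f_{i_2}^{[c_2]}\bigr)\cdots
T_{i_1}\cdots T_{i_{\ell-1}}\bigl(f_{i_\ell}^{[c_\ell]}\bigr).
\]
\end{defn}

These are the elements denoted by the same symbol in \cite{KO}, with the
normalizing scalars written out. The Poincar\'e-Birkhoff-Witt theorem says that
they form a basis of $\Uq^-(w)$ (\cite[Proposition 2.3]{BCP} in affine type,
\cite[Proposition 2.10]{Tan} in general). Let $<$ be the lexicographic order on
$\mathbb{Z}_{\geq0}^\ell$, read from the left. The labels $b(\bm{c},\bm{i})$ are
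defined by the following statement, which is proved in Section \ref{s:param}.

\begin{prop}[{\cite[Theorems 4.25, 4.29]{Kim}}]\label{p:param}
For each $\bm{c}$ there is a unique element $\Gup(b(\bm{c},\bm{i}))$ of $\Bup$
such that
\begin{equation}\label{e:tri}
\Gup(b(\bm{c},\bm{i}))\in\Fup(\bm{c},\bm{i})
+\sum_{\bm{d}<\bm{c}}q\mathbb{Z}[q]\,\Fup(\bm{d},\bm{i}).
\end{equation}
These elements make up $\Bup\cap\Uq^-(w)$ and form a basis of $\Uq^-(w)$.
\end{prop}

\section{Quantum twist maps}\label{s:twist}

\begin{defn}
The quantum twist map attached to $w\in W$ is the $\mathbb{Q}(q)$-algebra
anti-automorphism $\Theta_w=T_w\circ\omega$ of $\Uq$.
\end{defn}

\begin{prop}\label{p:key}
Let $x\in\Uq$ be homogeneous. Then $\sigma T_i(x)=T_i\sigma(x)$. If $\sigma$
fixes $x$, then it fixes $\omega(x)$, and hence $\Theta_w(x)$ for every
$w\in W$.
\end{prop}

\begin{proof}
Let $\beta=\wt x$. By Lemma \ref{l:invert}, $\psi\omega$ commutes with $T_i$, so
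\[
\sigma T_i(x)=t_{s_i\beta}\,T_i\psi\omega(x)=T_i\sigma(x).
\]
If $\sigma(x)=x$, that is, $t_{-\beta}x=\psi\omega(x)$, then
\[
\sigma\omega(x)=t_{-\beta}\,\psi(x)=\psi(t_{-\beta}x)=\omega(x).\qedhere
\]
\end{proof}

\begin{thm}\label{t:main}
For every $w\in W$, every reduced word $\bm{i}$ of $w$ and every
$\bm{c}\in\mathbb{Z}_{\geq0}^{\ell(w)}$, we have
\[
\Theta_{w^{-1}}\bigl(\Gup(b(\bm{c},\bm{i}))\bigr)
=\Gup(b(\bm{c}^{\rev},\bm{i}^{\rev})).
\]
In particular, $\Theta_{w^{-1}}$ maps $\Bup\cap\Uq^-(w)$ bijectively onto
$\Bup\cap\Uq^-(w^{-1})$.
\end{thm}

\begin{proof}
Write $\bm{i}=(i,\bm{i}')$, $\bm{c}=(n,\bm{c}')$ and $w=s_iu$; the case $w=1$ is
trivial. Since $T_i\omega(f_i)=f_i$ and $T_i\omega T_i=\omega$, applying
$\Theta_{w^{-1}}=T_{u^{-1}}T_i\omega$ to
$\Fup(\bm{c},\bm{i})=f_i^{[n]}\,T_i\Fup(\bm{c}',\bm{i}')$ gives, by induction on
$\ell(w)$,
\begin{equation}\label{e:rev}
\Theta_{w^{-1}}\Fup(\bm{c},\bm{i})
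=\Theta_{u^{-1}}\bigl(\Fup(\bm{c}',\bm{i}')\bigr)\,
T_{u^{-1}}\bigl(f_i^{[n]}\bigr)
=\Fup(\bm{c}^{\rev},\bm{i}^{\rev}).
\end{equation}

Let $z$ be the difference of the two sides of the asserted equality. It is fixed
by $\sigma$ by Proposition \ref{p:key}, and it lies in
$\sum_{\bm{d}}q\mathbb{Z}[q]\Fup(\bm{d},\bm{i}^{\rev})$ by \eqref{e:tri} and
\eqref{e:rev}. Suppose that $z\neq0$, and let $\bm{d}$ be the largest index with
a non-zero coefficient $p\in q\mathbb{Z}[q]$. By \eqref{e:tri}, $p$ is also the
coefficient of $\Gup(b(\bm{d},\bm{i}^{\rev}))$ when $z$ is expanded in $\Bup$.
Thus $\overline{p}=p$, which is impossible.
\end{proof}

We recover the unitriangularity for the opposite order
\cite[Corollary 3.9]{KO}.

\begin{cor}
The coefficient of $\Gup(b(\bm{d},\bm{i}))$ in $\Fup(\bm{c},\bm{i})$ equals that
of $\Gup(b(\bm{d}^{\rev},\bm{i}^{\rev}))$ in
$\Fup(\bm{c}^{\rev},\bm{i}^{\rev})$. It vanishes unless $\bm{d}\leq\bm{c}$ and
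$\bm{d}^{\rev}\leq\bm{c}^{\rev}$.
\end{cor}

\begin{proof}
Apply $\Theta_{w^{-1}}$ to the expansion of $\Fup(\bm{c},\bm{i})$, and use
\eqref{e:tri} for both words.
\end{proof}

\begin{rem}\label{r:root}
Since $\sigma$ fixes $f_i^{[1]}$, it fixes each dual root vector
$T_{i_1}\cdots T_{i_{k-1}}(f_{i_k}^{[1]})$ by Proposition \ref{p:key}. The last
paragraph of the proof of Theorem \ref{t:main} then shows that this vector
belongs to $\Bup$. This is the result taken as an input in
\cite[Proposition 2.16]{KO}.
\end{rem}

\section{Parametrization of the dual canonical basis}\label{s:param}

This section is a supplement for readers who do not wish to quote Proposition
\ref{p:param}. From Section \ref{s:twist} it uses only the identity
$\sigma T_i=T_i\sigma$.

\subsection{Standard facts}

Fix $i\in I$, and write $f=f_i$, $T=T_i$. Let $\partial^{(n)}$ and
$\partial_*^{(n)}$ be the adjoints of left and right multiplication by
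$f^{(n)}$, where $f^{(n)}=0$ for $n<0$. These operators commute. Put
\[
K=\Ker\partial^{(1)}=(f\Uq^-)^\perp,\qquad
K_*=\Ker\partial_*^{(1)}=(\Uq^-f)^\perp.
\]
Let $\mathcal{A}=\mathbb{Z}[q^{\pm1}]$, let $\UA$ be the $\mathcal{A}$-algebra
generated by all $f_j^{(n)}$, and let $\mathcal{A}_0\subset\mathbb{Q}(q)$ be the
ring of functions regular at $q=0$. Call $x\in\Uq^-$ a \emph{unit vector} if
$(x,\UA)_L\subset\mathcal{A}$ and $(x,x)_L\in1+q\mathcal{A}_0$. We use the
following facts. Statements of \cite{Lus} about the positive half are carried to
$\Uq^-$ by $\psi$.
\begin{itemize}
\item[(a)] \cite[14.2.3]{Lus} The canonical basis is an $\mathcal{A}$-basis of
$\UA$ and is orthonormal modulo $q\mathcal{A}_0$. Hence $\Bup$ consists of unit
vectors and is also orthonormal modulo $q\mathcal{A}_0$. Comparing terms of
lowest order in $q$ shows that $(x,x)_L\neq0$ for $x\neq0$, and that every unit
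vector lies in $\pm G+\sum_{H\in\Bup}q\mathbb{Z}[q]H$ for some $G\in\Bup$.

\item[(b)] \cite[14.3.2, 14.4.3]{Lus}, in dual form. For $n\geq0$, the space
$\Ker\partial^{(n)}$ is spanned by a subset of $\Bup$, and $\partial^{(n)}$ maps
$\Bup\cap(\Ker\partial^{(n+1)}\setminus\Ker\partial^{(n)})$ bijectively onto
$\Bup\cap K$. The same holds for $\partial_*$ and $K_*$.

\item[(c)] \cite[Sections 3.2, 6.1]{Kas} Each $u\in\Uq^-$ is uniquely a sum
$\sum_nf^{(n)}u_n$ with $u_n\in K$, and all $u_n$ lie in $\UA$ if $u$ does. The
same holds for $u=\sum_nu_nf^{(n)}$ with $u_n\in K_*$. For $x\in K$, the rule
\eqref{e:leibniz} gives $\partial^{(n)}(f^{[n]}x)=x$. Hence
$\Ker\partial^{(n)}=\bigoplus_{m<n}f^mK$ and
$(f^{[n]}x,\sum_mf^{(m)}u_m)_L=(x,u_n)_L$ for $u_m\in K$.

\item[(d)] \cite[38.1.6, 38.2.1, 41.1]{Lus} We have $K=\Uq^-\cap T(\Uq^-)$. The
map $T$ restricts to an isometry of $K_*$ onto $K$, and
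$T(K_*\cap\UA)\subset\UA$.

\item[(e)] \cite[3.1.6, 3.5.6, 5.2.2, 37.1.2]{Lus} Elements of $K\cap K_*$
commute with $e_i$. For a dominant weight $\lambda$, the quotient
$\Uq^-/\sum_j\Uq^-f_j^{\langle\lambda,h_j\rangle+1}$ is an integrable
$\Uq$-module, in which the class $v_\lambda$ of $1$ is a highest weight vector
of weight $\lambda$. It carries a linear operator $T^{-1}$ with
$T^{-1}(xv)=T^{-1}(x)T^{-1}(v)$. If $e_iv=0$ and $t_iv=q_i^mv$, then
\[
T^{-1}\bigl((-q_i^{m-k+1})^kf^{(k)}v\bigr)=f^{(m-k)}v\qquad(k\in\mathbb{Z}),
\]
both sides being zero unless $0\leq k\leq m$.
\end{itemize}

\subsection{Braid group symmetries and dual canonical bases}

\begin{lem}\label{l:sl2}
Let $x\in K$, let $z\in K\cap K_*$ be homogeneous, and put
$m=\langle\wt z,h_i\rangle$. Then
$(x,zf^{(k)})_L=(T^{-1}x,f^{(m-k)}z)_L$ for all $k\in\mathbb{Z}$.
\end{lem}

\begin{proof}
By \eqref{e:leibniz}, the operator $D(u)=uf-q^{(\alpha_i,\wt u)}fu$ preserves
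$K$. Let $z_k=D^{(k)}(z)\in K$, where $D^{(k)}$ is the divided power formed like
$f^{(k)}$. Then
\[
z_k\equiv zf^{(k)}\bmod f\Uq^-,\qquad
z_k\equiv(-q_i^{m-k+1})^kf^{(k)}z\bmod\Uq^-f.
\]
Take $\lambda$ with $\langle\lambda,h_i\rangle=0$. Then $fv_\lambda=0$,
$T^{-1}v_\lambda=v_\lambda$ and $e_izv_\lambda=0$. So (e) and the second
congruence give
$T^{-1}(z_k)v_\lambda=T^{-1}(z_kv_\lambda)=f^{(m-k)}zv_\lambda$. Choosing
$\langle\lambda,h_j\rangle$ large for $j\neq i$, we get
$T^{-1}z_k\equiv f^{(m-k)}z\bmod\Uq^-f$. Now (d) yields
\[
(x,zf^{(k)})_L=(x,z_k)_L=(T^{-1}x,T^{-1}z_k)_L=(T^{-1}x,f^{(m-k)}z)_L.\qedhere
\]
\end{proof}

\begin{prop}[{\cite[Theorem 1.2]{L96}}]\label{p:T}
We have $T(\Bup\cap K_*)=\Bup\cap K$.
\end{prop}

\begin{proof}
By (b) and (d), it suffices to show that $y=T^{-1}x$ lies in $\Bup$ for each
$x\in\Bup\cap K$. By (c), any $u\in\UA$ is congruent modulo $\Uq^-f$ to some
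$u_0\in K_*\cap\UA$, and then $(y,u)_L=(x,Tu_0)_L\in\mathcal{A}$. Also
$(y,y)_L=(x,x)_L$, so $y$ is a unit vector. It is fixed by $\sigma$ by
Proposition \ref{p:key}. Hence $y\in\pm\Bup$ by (a).

To find the sign, put $n=\langle\wt x,h_i\rangle$. For each $k$, the elements
$\partial_*^{(k)}x$ and $\partial^{(n+k)}y$ have the same weight. By Lemma
\ref{l:sl2} with $m=n+2k$, their difference is orthogonal to $K\cap K_*$. Take
the largest $k$ for which they are not both zero. Then both lie in $K\cap K_*$,
so they are equal by (a). By (b), the first belongs to $\Bup$, while the second
belongs to $\pm\Bup$ with the same sign as $y$. Thus $y\in\Bup$.
\end{proof}

\subsection{Proof of Proposition \ref{p:param}}

The map $\sigma$ preserves $\Uq^-$ and $\Uq^+\Uq^0$, and it commutes with $T_w$.
Hence it preserves $\Uq^-(w)$.

It is enough to find, for each $\bm{c}$, an element of $\Bup$ satisfying
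\eqref{e:tri}. Indeed, unitriangularity in each weight space then shows that
these elements form a basis of $\Uq^-(w)$, and the other assertions follow. We
use induction on $\ell(w)$, the case $w=1$ being trivial. Write
$\bm{i}=(i,\bm{i}')$ and $\bm{c}=(n,\bm{c}')$, and use a second induction on
$n$.

Each $T\Fup(\bm{d}',\bm{i}')=\Fup((0,\bm{d}'),\bm{i})$ lies in
$\Uq^-\cap T(\Uq^-)=K$. So by (c), the space
$V=\Uq^-(w)\cap\Ker\partial^{(n)}$ is spanned by the $\Fup(\bm{d},\bm{i})$ with
$d_1<n$. By the second induction, it is also spanned by the
$\Gup(b(\bm{d},\bm{i}))$ with $d_1<n$. Moreover
$\Gup(b(\bm{c}',\bm{i}'))\in K_*$, so $x=T\Gup(b(\bm{c}',\bm{i}'))$ lies in
$\Bup\cap K$ by Proposition \ref{p:T}. Put $y=f^{[n]}x$. By \eqref{e:tri} for
$\bm{i}'$,
\[
y\in\Fup(\bm{c},\bm{i})
+\sum_{\bm{d}<\bm{c}}q\mathbb{Z}[q]\,\Fup(\bm{d},\bm{i}).
\]
By (c), $y$ is a unit vector and $\partial^{(n)}y=x$. By (b), there is
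$G\in\Bup$ with $\partial^{(n)}G=x$, and
\[
y=G+\sum_{H\in\Bup\cap\Ker\partial^{(n)}}p_HH.
\]
Here $p_H\in q\mathbb{Z}[q]$ by (a). Since $\sigma$ preserves $\Uq^-(w)$, the
element $y-\sigma(y)=\sum_H(p_H-\overline{p_H})H$ lies in $V$. If $p_H\neq0$,
then $p_H\neq\overline{p_H}$, so $H$ is one of the $\Gup(b(\bm{d},\bm{i}))$ with
$d_1<n$. Therefore $G=y-\sum_Hp_HH$ satisfies \eqref{e:tri}.\qed

\end{document}
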